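\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
{\bf ON THE FLAVOR OF THE ANTINEUTRINOS WHICH DISAPPEAR IN THE KamLAND AND JUNO EXPERIMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a given three-neutrino mixing matrix we find the exact region which the probabilities of
the transitions $\bar\nu_e\to\bar\nu_e,\bar\nu_\mu,\bar\nu_\tau$ can fill when the baseline, the spectrum
and the degree of coherence are arbitrary. In vacuum the largest disappearance probability compatible with
the absence of $\bar\nu_\mu$ is $4J^2/|U_{\mu1}U_{\mu2}U_{\mu3}|^2$, where $J$ is the Jarlskog invariant.
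In uniform matter this threshold is a Breit--Wigner function of the density. For an arbitrary density
profile we obtain a sharp inequality which at $\theta_{13}=0$ reduces to the known relation
$\mathrm P(\bar\nu_e\to\bar\nu_\tau)=\tan^2\theta_{23}\,\mathrm P(\bar\nu_e\to\bar\nu_\mu)$.
No expansion in small parameters is used.
\end{abstract}

In September 2026 the JUNO collaboration reported a new analysis of the spectrum of reactor
$\bar\nu_e$'s at a distance of 52.5 km \cite{juno}. This spectrum is shaped both by the slow oscillations
seen earlier by KamLAND \cite{kamland} and by the fast oscillations whose amplitude is set by $\theta_{13}$.

Both experiments measure only the survival probability. Let us write
$P_l=\mathrm P(\bar\nu_e\to\bar\nu_l)$. Bilenky \cite{bilenky} pointed out that for $\theta_{13}\to0$
unitarity fixes the other two probabilities:
\be
P_\tau=\tan^2\theta_{23}\,P_\mu
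\label{old}
\ee
(see also \cite{akhmedov}). He concluded that the missing $\bar\nu_e$'s turn into both $\bar\nu_\mu$ and
$\bar\nu_\tau$. Today we know that $\sin\theta_{13}\simeq0.15$, and the corrections to (\ref{old}) are of first
order in this quantity.

For given baseline $L$ and energy $E$ these corrections follow from the exact formulas for uniform matter
\cite{kty} or from series expansions \cite{series}. The form of the dependence on $\theta_{23}$ and on the CP phase $\delta$
is known for any density profile \cite{ykt}, and a measurement of $P_\tau/P_\mu$ for solar neutrinos has been
proposed \cite{brdar}. Bounds which, like (\ref{old}), do not involve the oscillation phases were derived
for four-neutrino schemes in \cite{bgg}, and for completely averaged oscillations with an unknown mixing matrix in
\cite{astro}. To our knowledge, the exact phase-independent statement which replaces (\ref{old}) has not been
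given. We will obtain it by answering three questions:
\begin{enumerate}
\item Which triples $(P_e,P_\mu,P_\tau)$ are possible in vacuum for a given mixing matrix? In particular, when
must both $\bar\nu_\mu$ and $\bar\nu_\tau$ appear?
\item How does the answer depend on the density of a uniform medium?
\item What remains true for an arbitrary density profile and unknown $\delta$?
\end{enumerate}

We consider three neutrinos with different masses and a unitary mixing matrix $U$ without zero elements. The
antineutrino flavor states are $\ket l=\sum_iU_{li}\ket i$; for neutrinos $U$ is replaced by $U^*$. We choose the
phases of the mass states so that $u_i\equiv U_{ei}>0$, and put $p_i=u_i^2$. Complex conjugation and real parts
will refer to this basis. In vacuum the state at the detector is
\be
\ket\psi=\sum_iu_i\,e^{-i\phi_i}\ket i,\qquad \phi_i=\frac{m_i^2L}{2E}.
\label{coh}
\ee
We call such states coherent and treat the two phase differences as independent. If the ratio of the two mass-squared differences is
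irrational, then by Kronecker's theorem every pair of phases is approached arbitrarily closely as $L$ varies.
The words ``possible'' and ``sharp'' are meant in this sense. The bounds themselves hold for any ratio.

A real beam is averaged over $L$ and $E$ and may have lost coherence. It is described by a density matrix with
\be
\rho\ge0,\qquad\rho_{ii}=p_i,\qquad P_l=\bra l\rho\ket l .
\label{rho}
\ee
Every such $\rho$ is a mixture of coherent states. This is a known property of $3\times3$ correlation matrices
\cite{litam}. Indeed, if $\rho$ has rank two or three, the Hermitian matrices supported on a two-dimensional
subspace of its range form a four-dimensional real space. One of them, $X\ne0$, has zero diagonal. Then
$\rho\pm\epsilon X$ satisfy (\ref{rho}) for small $\epsilon$, and $\rho$ is not an extreme point of this compact convex set.

It is convenient to write
\be
d=1-P_e,\qquad P_\mu=d\cos^2\vartheta,\qquad P_\tau=d\sin^2\vartheta,\qquad 0\le\vartheta\le\pi/2 .
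\label{dtheta}
\ee
The relation (\ref{old}) then reads $\vartheta=\theta_{23}$.

Let us begin with coherent states. The part of $\ket\psi$ orthogonal to $\ket e$ is proportional to a unit vector
$\ket n$, and there is a unit vector $\ket w$ orthogonal to both $\ket e$ and $\ket n$:
\be
\ket n=\cos\vartheta\ket\mu+e^{i\chi}\sin\vartheta\ket\tau,\qquad
\ket w=\sin\vartheta\ket\mu-e^{i\chi}\cos\vartheta\ket\tau .
\label{nw}
\ee
We reverse the usual problem: we fix $n$ and look for the phases which produce it. Put
\be
w_i=\sin\vartheta\,U_{\mu i}-e^{i\chi}\cos\vartheta\,U_{\tau i},\qquad t_i=u_iw_i^* .
\ee
The conditions $\ip we=0$ and $\ip w\psi=0$ are
\be
\sum_it_i=0,\qquad\sum_it_i\,e^{-i\phi_i}=0 .
\label{triangles}
\ee
The first is a unitarity triangle. Its Jarlskog invariant \cite{jarlskog} $J_w=\im(t_1t_2^*)$ satisfies
\be
J_w^2=p_ip_j\,|w_iw_j|^2\sin^2(\alpha_i-\alpha_j),\qquad\alpha_i=\arg w_i,
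\label{Jw}
\ee
for every pair $i\neq j$. It vanishes if and only if $w$ is real up to an overall phase.

Suppose first that no $w_i$ vanishes. The two triangles (\ref{triangles}) have the same sides, so the second is
a rotated copy either of the first or of its mirror image.\footnote{For $w=\mu$ the mirror solution can also be read
off from the expression of He and Xu \cite{hexu} for the appearance probability in terms of the angles of the unitarity triangle.}
Up to a phase, the first case gives $\ket\psi=\ket e$ and the second gives
\be
\ket{\psi_n}=\sum_iu_i\,e^{2i\alpha_i}\ket i .
\label{mirror}
\ee
The disappearance probability in this state is $4\sum_{i<j}p_ip_j\sin^2(\alpha_i-\alpha_j)$. With the help of
(\ref{Jw}) and $\sum_i|w_i|^2=1$ it becomes
\be
D(n)=4J_w^2\sum_{i<j}\frac1{|w_iw_j|^2}=\frac{4J_w^2}{|w_1w_2w_3|^2}.
\label{D}
\ee
There are three exceptional directions, for which one component $w_k$ vanishes. For them (\ref{triangles}) makes the other two phases
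equal and leaves $\phi_k$ free. The largest value of $d$ is then
\be
D(n)=4p_k(1-p_k)\qquad(w_k=0).
\label{Dexc}
\ee
In all cases $D(n)$ is the largest $d$ among the coherent states with $\ip w\psi=0$. It is also the largest $d$
among the mixtures with $\bra w\rho\ket w=0$, since each of their components has $\ip w\psi=0$.

We turn now to general mixtures. For $d>0$ we can write
\be
\rho=(1-d)\ket e\bra e+d\,\big(\ket e\bra r+\ket r\bra e+R\big),
\label{block}
\ee
where $\ket r$ lies in the plane orthogonal to $\ket e$ and $R$ is a density matrix on this plane. In a real orthonormal
basis of the plane $R=\frac12(1+\vec b\cdot\vec\sigma)$. The real part $S=\re R$ contains $b_1$ and $b_3$ but not
$b_2$. The case $|\vec b|=1$ has just been treated, so let $|\vec b|<1$. Then $S$ is invertible on the plane.
We will show that the possible values of $d$ do not depend on $b_2$.

The conditions $\rho_{ii}=p_i$ fix the real part of $r$ in terms of $S$:
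\be
y_i\equiv\re r_i=\frac{p_i-S_{ii}}{2u_i}.
\ee
The matrix $\re\rho=(\rho+\rho^*)/2$ is nonnegative. Its Schur complement with respect to the block $dS$ is
therefore nonnegative too:
\be
1-d-d\,\bra yS^{-1}\ket y\ge0 .
\label{schur}
\ee
Consider the two pure states $n$ and $n^*$ with the same $b_1,b_3$ and with
$b_2=\pm(1-b_1^2-b_3^2)^{1/2}$. They are not real, so $J_w\neq0$ and $D(n)=D(n^*)>0$. The state $\psi_n$ has the same $S$, and
hence the same $y$, as $\rho$. Since $\re(\ket{\psi_n}\bra{\psi_n})$ has rank at most two, (\ref{schur}) is an
equality for this state. Comparing it with (\ref{schur}) for $\rho$, we find
\be
d\le\frac1{1+\bra yS^{-1}\ket y}=D(n).
\label{lemma}
\ee
Conversely, by mixing $\psi_n$, $\psi_{n^*}$ and $e$ we obtain every $d$ in the interval $0<d\le D(n)$ together with every
$b_2$ allowed by $|\vec b|\le1$. This proves the assertion.

The state $n$ in (\ref{lemma}) need not have the same angle $\vartheta$ as $\rho$, so one more step is needed.
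Let us fix $\vartheta$ and take a $\rho$ with the largest $d$ for this angle. It exists by compactness, and we may assume $d>0$. If
$\vec c$ is the Bloch vector of $\ket\mu$, the condition on the angle is
\be
\vec b\cdot\vec c=\cos2\vartheta .
\label{plane}
\ee
If $|\vec b|=1$, then $R=\ket n\bra n$ with $n$ of the form (\ref{nw}), and $d\le D(n)$. If $|\vec b|<1$ and $c_2=0$, the state
$n$ in (\ref{lemma}) also satisfies (\ref{plane}), and the conclusion is the same.

The remaining case, $|\vec b|<1$ and $c_2\ne0$, cannot occur. We use here the experimental fact that
$p_1\simeq0.68\geq1/2$. We have
\be
\Big|\sum_ip_ie^{-i\phi_i}\Big|\ge p_1-p_2-p_3\ge0,
\ee
and the first inequality is an equality only for the state with components $(u_1,-u_2,-u_3)$. Its density matrix $\rho_0$ thus has a larger $d$ than any
other matrix (\ref{rho}). Our $\rho$ is not pure, so it differs from $\rho_0$, and $(1-\epsilon)\rho+\epsilon\rho_0$
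has a larger $d$ than $\rho$. Its vector $\vec b$ differs from that of $\rho$ by $O(\epsilon)$. Since $c_2\ne0$, a
further change of $b_2$ by $O(\epsilon)$ restores (\ref{plane}) and keeps $|\vec b|<1$. As shown above, this change can be made
at fixed $d$. This contradicts the choice of $\rho$.

Finally, every $d$ below $D(n)$ is obtained at the same $\vartheta$ by admixing $\ket e\bra e$. We have arrived at the answer to the first question.
{\em The probabilities (\ref{dtheta}) are possible in vacuum, for some distribution of $L/E$ and some degree of
coherence, if and only if}
\be
1-P_e\le\max_{0\le\chi\le2\pi}\frac{4J_w^2}{|w_1w_2w_3|^2},\qquad\tan^2\vartheta=\frac{P_\tau}{P_\mu},
\label{main}
\ee
{\em where the fraction is replaced by (\ref{Dexc}) if $w_k=0$.}

In matter it can happen that all $p_i<1/2$, so let us treat this case as well. Exactly two coherent states then have
$P_e=0$; they correspond to the triangle with sides $p_i$ and to its mirror image. If $\vartheta$ lies between the angles of
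these two states, every $d\le1$ is obtained by mixing. For all other $\vartheta$ we have $d<1$. The preceding
argument then works with either state as $\rho_0$, and (\ref{main}) is again necessary and sufficient.

At $\vartheta=\pi/2$ and $\vartheta=0$ the vector $w$ is $\mu$ and $\tau$, respectively, and $J_w$ is, up to a sign, the usual
invariant $J$. Thus {\em in vacuum $P_\mu=0$ is possible if and only if $1-P_e\le D_\mu$, and $P_\tau=0$
if and only if $1-P_e\le D_\tau$, where}
\be
D_\mu=\frac{4J^2}{|U_{\mu1}U_{\mu2}U_{\mu3}|^2},\qquad D_\tau=\frac{4J^2}{|U_{\tau1}U_{\tau2}U_{\tau3}|^2}.
\label{threshold}
\ee
The statement that every disappearance of $\bar\nu_e$ produces both $\bar\nu_\mu$ and $\bar\nu_\tau$ is therefore
equivalent to $J=0$, that is, to CP conservation in oscillations.

In the recent global analysis \cite{fit} the best fit for the normal ordering is
\be
s_{12}^2=0.3033,\qquad s_{23}^2=0.546,\qquad s_{13}^2=0.02212,\qquad\delta=194^\circ
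\label{fit}
\ee
($s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$). Substitution in (\ref{threshold}) gives
$D_\mu\simeq0.016$ and $D_\tau\simeq0.008$. With the same angles and $\delta=270^\circ$ we get
$D_\mu\simeq0.18$ and $D_\tau\simeq0.15$.

Let us consider next a uniform medium. The Hamiltonian is $h/2E$, with
\be
h=\sum_im_i^2\ket i\bra i+a\ket e\bra e,\qquad a=2EV,\qquad V=\mp\sqrt2\,G_FN_e .
\label{h}
\ee
Here $N_e$ is the electron density, and the upper sign refers to antineutrinos. An eigenvector of $h$ orthogonal to $\ket e$ would be a
mass state, which is impossible because $u_i>0$. It follows also that the eigenvalues $\lambda_i$ are all different. Hence,
at fixed $a$, everything derived above holds with $U$ replaced by the mixing matrix in matter, and with $p_1$ standing for the largest $p_i$.

The function $D(n)$ can be found without diagonalizing $h$. Let
$\Lambda=\prod_{i<j}(\lambda_i-\lambda_j)$, and let $h_{ew}=\bra eh\ket w$ and so on. The numerator of (\ref{D}) is
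given by the well-known identity \cite{jarlskog,naumov}
\be
\im T=\pm J_w\Lambda,\qquad T=h_{ew}h_{wn}h_{ne}.
\label{T}
\ee
For the denominator we use the determinant $K$ of the three vectors $\ket w$, $h\ket w$, $h^2\ket w$. In the
eigenbasis of $h$ it is of the Vandermonde type, and $|K|=|w_1w_2w_3\Lambda|$. Therefore
\be
D(n)=\frac{4(\im T)^2}{|K|^2}\qquad(K\neq0).
\label{DK}
\ee
In the basis $e,w,n$ we have, up to a phase,
\be
K=h_{ew}(h^2)_{nw}-h_{nw}(h^2)_{ew}
=h_{ew}^2h_{ne}-h_{nw}^2h_{en}+h_{ew}h_{nw}(h_{nn}-h_{ee}).
\label{K}
\ee
At most one of $h_{ew},h_{wn},h_{ne}$ can vanish, since otherwise $h$ would have an eigenvector orthogonal to
$\ket e$. If $h_{ew}$ or $h_{wn}$ vanishes, then $T=0$, $K\ne0$ and $D(n)=0$. In the remaining cases
\be
\frac K{h_{ew}h_{nw}}=h_{nn}-h_{ee}+\frac T{|h_{wn}|^2}-\frac{T^*}{|h_{ew}|^2}=a_0-a+i\Gamma,
\label{Kred}
\ee
where
\begin{align}
a_0&=h_{nn}-\sum_i|U_{ei}|^2m_i^2+\re T\left(\frac1{|h_{wn}|^2}-\frac1{|h_{ew}|^2}\right),\\
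\Gamma&=\im T\left(\frac1{|h_{wn}|^2}+\frac1{|h_{ew}|^2}\right).
\end{align}
Here $U$ is the vacuum mixing matrix. Only the element $h_{ee}$ depends on the density, so $a_0$ and $\Gamma$ are
vacuum quantities. From (\ref{DK}) and (\ref{Kred}) we obtain the answer to the second question.
{\em In a uniform medium the fraction in (\ref{main}) is equal to}
\be
D(n)=\sin^22\beta\;\frac{\Gamma^2}{(a-a_0)^2+\Gamma^2},\qquad\tan\beta=\left|\frac{h_{ew}}{h_{wn}}\right| .
\label{BW}
\ee
The exceptional case $w_k=0$ means $K=0$, that is, $\Gamma=0$ and $a=a_0$. The $k$-th eigenvector then lies in the plane of $e$ and $n$, and
$\bra wh\ket k=0$ gives $p_k=\cos^2\beta$. By (\ref{Dexc}), $D(n)=\sin^22\beta$. Thus (\ref{BW}) remains valid if $0/0$ is read as $1$.

Let us take $w=\mu$ and $n=\tau$. The quantities $\beta$, $a_0$ and $\Gamma^2$ are the same for neutrinos and
antineutrinos, while $a$ changes sign. The peak of (\ref{BW}) is therefore reached by one of the two. If $P_\mu=0$ for a beam with a
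spread of energies, then $P_\mu=0$ for each of its components. Thus {\em in any uniform medium and for any spectrum the muon flavor must
appear whenever}
\be
1-P_e>\frac{4\,|h_{e\mu}h_{\mu\tau}|^2}{\big(|h_{e\mu}|^2+|h_{\mu\tau}|^2\big)^2},
\label{universal}
\ee
{\em and no smaller constant has this property for both neutrinos and antineutrinos.} The same holds with
$\mu\leftrightarrow\tau$. If $m_2^2-m_1^2$ is neglected, $\tan\beta=\tan\theta_{13}/c_{23}$ and the constant is about
$0.18$. The width of the peak is proportional to $J$, but its height stays finite as $J\to0$. For $J=0$ the
threshold vanishes at all values of $a$ except $a_0$.

We come now to an arbitrary profile $V(x)$. Let $A_l=\ip l\psi$ and $\psi_i=\ip i\psi$, and put $|\psi_3|=\sin\gamma$. At the source
$\gamma=\theta_{13}$. The evolution equation gives
\be
\frac{d|\psi_3|^2}{dx}=2V u_3\,\im\big[\psi_3^*(u_1\psi_1+u_2\psi_2)\big].
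\label{pump}
\ee
Since $|u_1\psi_1+u_2\psi_2|\le c_{13}\cos\gamma$, we have $|d\gamma/dx|\le s_{13}c_{13}|V|$. At the detector, therefore,
\be
\gamma\le\gamma_0=\theta_{13}+s_{13}c_{13}\Phi,\qquad\Phi=\int_0^L|V|\,dx .
\label{column}
\ee
For the Earth's crust $\Phi\simeq0.03$ at 52.5 km and $\Phi\simeq0.09$ at 180 km, the typical KamLAND distance.

For the Sun $\Phi$ is large, and a standard estimate of the adiabatic type is more useful. Let
$g=\min_{j=1,2}|m_3^2-m_j^2|$ and suppose that $|a(x)|\le\bar a<g$. Let $W$ be the total variation of $a(x)$,
continued by zero outside the path. Denote by $v(a)$ the real unit eigenvector of $h$ which continues $\ket3$, and put
$\ip ev=\sin\theta$. The last term of (\ref{h}) moves all eigenvalues in the same direction by at most $|a|$. The
eigenvalue of $v$ thus stays at a distance of at least $g-|a|$ from the others, and differentiation of the eigenvalue equation gives
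\be
\left|\frac{d\theta}{da}\right|\le\left\|\frac{dv}{da}\right\|\le\frac{\sin\theta\cos\theta}{g-|a|}.
\ee
Integrating, we get $\tan\theta\le g\tan\theta_{13}/(g-|a|)$, and so $\|dv/da\|\le g\tan\theta_{13}/(g-\bar a)^2$.
Evolution at fixed $a$ does not change the angle $\arcsin|\ip v\psi|$. Its total change is therefore at most the length
of the curve traced by $v$. Hence in place of (\ref{column}) we may take
\be
\gamma_0=\theta_{13}+\tan\theta_{13}\,\frac{gW}{(g-\bar a)^2}.
\label{variation}
\ee

Let $\gamma_0<\pi/2$ be either of these bounds, maximized over the energies and paths in the beam. By unitarity
\be
U_{\mu3}A_\mu+U_{\tau3}A_\tau=\psi_3-U_{e3}A_e .
\ee
We apply the triangle inequality to both sides, using as the norm the root mean square over the beam. This gives
\be
c_{13}\left|s_{23}\sqrt{P_\mu}-c_{23}\sqrt{P_\tau}\right|\le\sin\gamma_0+s_{13}\sqrt{P_e}.
\ee
Thus {\em for any density profile, any averaging and any $\delta$}
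\be
|\sin(\vartheta-\theta_{23})|\le\frac{\sin\gamma_0+s_{13}\sqrt{P_e}}{c_{13}\sqrt{1-P_e}} .
\label{band}
\ee
The derivation is valid also at $\theta_{13}=0$. In that case $\gamma_0=0$ and we recover (\ref{old}).

Let us show that (\ref{band}), with $\gamma_0$ from (\ref{column}), is sharp when $\delta$ and the shape of the
profile are unknown. We fix the three mixing angles, $\Phi$, and a value of $P_e$ in the range
\be
c_{13}\cos\gamma_0\,|\cos2\theta_{12}|-s_{13}\sin\gamma_0\le\sqrt{P_e}<\cos(\theta_{13}+\gamma_0).
\label{range}
\ee
For larger $P_e$ the right-hand side of (\ref{band}) is at least $1$. In vacuum the lower limit is $p_1-p_2-p_3$, the smallest
possible value of $\sqrt{P_e}$. Introduce the real vectors
\be
\ket f=c_{12}\ket1+s_{12}\ket2,\quad\ket{f'}=-s_{12}\ket1+c_{12}\ket2,\quad\ket q=c_{13}\ket3-s_{13}\ket f .
\ee
In the standard parametrization $\ket e=c_{13}\ket f+s_{13}\ket3$ and
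\be
\ket\mu=c_{23}\ket{f'}+s_{23}e^{i\delta}\ket q,\qquad\ket\tau=-s_{23}\ket{f'}+c_{23}e^{i\delta}\ket q .
\label{mutau}
\ee
The Hamiltonian (\ref{h}), and hence the components $\psi_i$, do not depend on $\delta$.

We divide the matter into $N$ thin layers, as in parametric resonance \cite{parametric}. In the limit of zero thickness each layer acts as
$\exp(\pm i\Phi\ket e\bra e/N)$ and preserves the plane of $\ket f$ and $\ket3$. We choose the vacuum gaps so
that the state enters each layer in this plane, with the relative phase $\pm\pi/2$ which makes (\ref{pump}) largest.
Each layer then increases $\gamma$ by $s_{13}c_{13}\Phi/N+O(N^{-2})$. For $N\to\infty$ the moduli $|\psi_i|$ tend to
$(c_{12}\cos\gamma_0,\,s_{12}\cos\gamma_0,\,\sin\gamma_0)$.

In a last vacuum interval we can adjust the phases so that $\psi_3=-\sin\gamma_0$ and $\ip f\psi=z\cos\gamma_0$, with any $z$
between $|\cos2\theta_{12}|$ and $1$. Then
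\be
A_e=z\,c_{13}\cos\gamma_0-s_{13}\sin\gamma_0,\qquad
-\ip q\psi=\frac{\sin\gamma_0+s_{13}A_e}{c_{13}} .
\ee
The first expression covers the range (\ref{range}). If the right-hand side of (\ref{band}) is denoted by $\sin\eta$, the second gives
$|\ip q\psi|=\sqrt d\,\sin\eta$, and hence $|\ip{f'}\psi|=\sqrt d\,\cos\eta$. There are two values of $\delta$ for which
$e^{-i\delta}\ip q\psi/\ip{f'}\psi$ is real. For them we find from (\ref{mutau})
\be
P_\mu=d\cos^2(\theta_{23}\pm\eta),\qquad P_\tau=d\sin^2(\theta_{23}\pm\eta).
\ee
Each of the limits $\vartheta=\theta_{23}\pm\eta$ is therefore reached, provided that it lies between $0$ and $\pi/2$. This completes the
answer to the third question.

As an example, take $P_e=0.2$, close to the bottom of the slow oscillation, with $\Phi=0$ and the angles (\ref{fit}).
Then $\eta\simeq14^\circ$ and
\be
0.44\lesssim P_\tau/P_\mu\lesssim3.5,
\ee
while (\ref{old}) gives $1.2$. The ends of this interval require particular values of $\delta$ and of the fast phase. When $\delta$ is
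known, the exact interval is given by (\ref{main}).

Thus, for $\theta_{13}\ne0$ the relation (\ref{old}) is replaced by the region (\ref{main}), which has the
density dependence (\ref{BW}), and for a general profile by the inequality (\ref{band}). In vacuum, a deficit of $\bar\nu_e$ alone guarantees
that both $\bar\nu_\mu$ and $\bar\nu_\tau$ appear precisely when it exceeds both thresholds (\ref{threshold}). For
the angles (\ref{fit}) and $\Phi\le0.1$, the inequality (\ref{band}) shows that a deficit of $25\%$ is enough for any $\delta$ and any
profile. The deficits at the oscillation minima in KamLAND and JUNO are much larger, so all three flavors take part in the
oscillations observed there.

\begin{thebibliography}{99}
\bibitem{juno} JUNO Collaboration, T. Adam {\em et al.}, arXiv:2609.37895.
\bibitem{kamland} KamLAND Collaboration, T. Araki {\em et al.}, Phys. Rev. Lett. {\bf 94} (2005) 081801,
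hep-ex/0406035.
\bibitem{bilenky} S. M. Bilenky, {\em A remark on neutrino oscillations observed in KamLAND experiment},
arXiv preprint (July 2004).
\bibitem{akhmedov} E. Kh. Akhmedov, hep-ph/0207342; hep-ph/0412029.
\bibitem{kty} K. Kimura, A. Takamura and H. Yokomakura, Phys. Rev. D {\bf 66} (2002) 073005.
\bibitem{series} E. Kh. Akhmedov, R. Johansson, M. Lindner, T. Ohlsson and T. Schwetz, JHEP {\bf 04} (2004) 078,
hep-ph/0402175.
\bibitem{ykt} H. Yokomakura, K. Kimura and A. Takamura, hep-ph/0207174.
\bibitem{brdar} V. Brdar and X.-J. Xu, Phys. Lett. B {\bf 846} (2023) 138255, arXiv:2306.03160.
\bibitem{bgg} S. M. Bilenky, C. Giunti and W. Grimus, hep-ph/9710209.
\bibitem{astro} X.-J. Xu, H.-J. He and W. Rodejohann, arXiv:1407.3736;
M. Ahlers, M. Bustamante and S. Mu, arXiv:1810.00893.
\bibitem{litam} C.-K. Li and B.-S. Tam, SIAM J. Matrix Anal. Appl. {\bf 15} (1994) 903.
\bibitem{jarlskog} C. Jarlskog, Phys. Rev. Lett. {\bf 55} (1985) 1039.
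\bibitem{hexu} H.-J. He and X.-J. Xu, arXiv:1311.4496, Eq.~(17).
\bibitem{fit} M. Beccaria, D. V. Forero, P. Mart\'inez-Mirav\'e, C. A. Ternes, M. T\'ortola and J. W. F. Valle,
arXiv:2612.18488.
\bibitem{naumov} V. A. Naumov, Int. J. Mod. Phys. D {\bf 1} (1992) 379;
P. F. Harrison and W. G. Scott, Phys. Lett. B {\bf 476} (2000) 349.
\bibitem{parametric} V. K. Ermilova, V. A. Tsarev and V. A. Chechin, Kratk. Soobshch. Fiz. {\bf 5} (1986) 26;
E. Kh. Akhmedov, Sov. J. Nucl. Phys. {\bf 47} (1988) 301.
\end{thebibliography}

\end{document}
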